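\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
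\DeclareMathOperator{\err}{err}

\title[Optimal angles for the sparse Radon transform]{Optimal angles and the exact sample complexity of the sparse Radon transform for images with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many X-ray projections are needed to reconstruct an image with edges, and at which angles they should be taken. For images that are of class $C^q$ away from Lipschitz curves, the smallest worst-case $L^2$ error achievable with $m$ projections, over all sets of angles and all reconstruction methods, is of exact order
\[
m^{-(q+1)/2}.
\]
This rate is attained, stably and for all $q$ at once, by an explicit set of angles that accumulate at three directions. A polynomial-time algorithm attains it up to logarithmic factors. The exponent is the same in every dimension.

For cartoon-like images the optimal rate is $m^{-3/2}$, while the rate known from compressed sensing is $m^{-1/4}$. Equispaced angles give exactly $m^{-1}$, and so are suboptimal for every reconstruction method. We also find the number of angles needed to match the statistical accuracy of complete data.
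\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}

In sparse-angle tomography, an image $u^\dagger$ supported in the unit disc is reconstructed from its Radon transform at finitely many angles $\theta_1,\dots,\theta_m$. Each projection costs time and radiation, so the basic problem is to relate $m$ to the attainable accuracy.

For smooth images the answer is classical. The data determine the best approximation of $u^\dagger$ by polynomials of degree less than $m$ \cite{LS}, while suitable oscillations at frequencies slightly above $m$ are invisible \cite{Log}. The resolution is therefore about $1/m$, and equispaced angles achieve it \cite{Nat}. Images met in practice have edges, and for them this argument only gives an $L^2$ error of order $m^{-1/2}$. Numerical experiments have long shown that nonlinear methods can do much better \cite{CRT,JS}.

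Alberti, Felisi, Santacesaria and Trapasso \cite{AFST} developed a compressed sensing theory for this problem; see also \cite{AFST2}. They proved that about $s$ random angles suffice for images with $s$ nonzero wavelet coefficients. They applied their theory to \emph{cartoon-like images}, which are $C^2$ away from $C^2$ curves and form the standard model of images with edges. Up to logarithmic factors, they obtained the error $\beta^{1/2}$ at noise level $\beta$ from $m\asymp\beta^{-2}$ angles, that is, the rate $m^{-1/4}$. They also raised the questions of optimal rates, variable-density sampling and statistical noise, and suggested that curvelets or shearlets might lower the sample complexity. For Fourier measurements, the last suggestion was recently found to face serious obstacles \cite{AFG}. As far as we know, neither the optimal number of angles nor an optimal choice of angles was known for this model.

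\subsection{Main contributions}

\subsubsection{Summary}
We solve both problems, for piecewise smooth images of any order of smoothness. The optimal angles are far from equispaced. One may take
\begin{equation}\label{eq:Theta}
\Theta_n=\Big\{\frac{l\pi}{3}\pm\frac{\pi}{6}\,e^{1-n/i}\ :\ l=0,1,2,\quad i=1,\dots,n\Big\},
\end{equation}
a set of $m=6n-3$ angles modulo $\pi$.

\subsubsection{Sample complexity of piecewise smooth images}
Let $\cE^q$ be the class of images that are $C^q$ on both sides of Lipschitz edges (Definition~\ref{def:class}). The edges are unknown, and the jumps across them may be arbitrarily small or change sign. The results of Section~\ref{sec:main} can be summarized as follows.

\begin{theorem*}
Let $q\ge1$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The projections at the $m$ angles \eqref{eq:Theta} determine every image in $\cE^q$ up to an $L^2$ error $Cm^{-(q+1)/2}$.
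\item For any $m$ angles, there are two images in $\cE^q$, with $C^\infty$ edges, that have the same projections and are at distance at least $cm^{-(q+1)/2}$.
\item At noise level $\beta$ the optimal error is $m^{-(q+1)/2}+\beta^{1/2}$ up to logarithmic factors, and a polynomial-time algorithm achieves it up to such factors.
\end{enumerate}
\end{theorem*}

In particular, the optimal rate does not depend on the regularity of the edges. With equispaced angles, by contrast, the error on $\cE^q$ is at least $cm^{-1/2}$, however large $q$ is.

The mechanism is the following. Equispaced angles determine the Fourier transform of $u^\dagger$ on a disc of radius about $m$. The angles \eqref{eq:Theta} determine it on a comparable disc, and also on three arms whose width is almost $m$ and whose length is any fixed power of $m$. An arm contains the low frequencies of the restriction of $u^\dagger$ to \emph{each individual line} in the corresponding direction. On a line that crosses an edge transversally, we are left with a one-dimensional function with an isolated jump. Its frequencies up to $1/\delta$ determine it with squared error $\delta^{q+1}$. Near each point, at least two of the three directions are transversal to the edge, so the median of three reconstructions is accurate everywhere. This gives (iii).

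The arms become logarithmically thinner as they grow. To prove (i) without a logarithmic loss, we show that the missing part of each arm is controlled by the known part. For (ii), we move a straight edge by $m^{-q-1}$ and construct a $C^q$ function that cancels exactly the resulting change in all $m$ projections.

\subsubsection{Cartoon-like images}
For cartoon-like images, the results of Section~\ref{sec:cartoon} compare with \cite{AFST} as follows. Logarithmic factors are omitted.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|l}
angles & error & $m$ for error $\beta^{1/2}$ & sharpness\\ \hline
uniform random, \cite{AFST} & $m^{-1/4}$ & $\beta^{-2}$ & upper bound\\
uniform random & $m^{-1}$ & $\beta^{-1/2}$ & upper bound\\
equispaced & $m^{-1}$ & $\beta^{-1/2}$ & sharp for these angles\\
the set \eqref{eq:Theta} & $m^{-3/2}$ & $\beta^{-1/3}$ & sharp over all angles
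\end{tabular}
\end{center}

For complete data in white noise of level $\sigma$, Cand\`es and Donoho \cite{CD} showed that the minimax mean squared error is essentially $\sigma^{4/5}$. We prove that about $\sigma^{-4/15}$ angles are necessary and sufficient to reach this accuracy with the same total dose.

\subsection{Related research}

The recovery of a piecewise smooth function of one variable from its low frequencies was studied by Eckhoff \cite{Eck}. Batenkov \cite{Bat} found the optimal accuracy for the location of a jump, which is the origin of the exponent $q+1$. His lower bound moves a jump and compensates with the smooth part, and ours starts from the same idea. Levinov, Yomdin and Batenkov \cite{LYB} reconstruct functions of two variables slice by slice from a rectangle of Fourier coefficients. Our algorithm also works slice by slice. On each slice we use a local best fit and an inverse inequality, in the spirit of Cohen, Dolbeault, Mula and Somacal \cite{CDMS}, who recover shapes from cell averages.

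That nearby views carry depth information is the principle of tomosynthesis \cite{DG}. Oskolkov \cite{Osk} showed that coalescing directions can outperform equispaced ones in the ridge approximation of harmonic functions. Our passage from projections to Fourier data uses the standard duality between sampling inequalities and quadrature formulas; see for instance \cite{MNW}. The example for equispaced angles is a smooth version of the classical example of two regular polygons \cite{GM}.

The behavior of linear reconstructions near edges under angular sampling is analyzed in \cite{Kat,Ste}. Rates for $\ell^1$ regularization in a statistical learning model are given in \cite{RBHR}, and \cite{Lin} is a recent numerical approach to the selection of views.

\subsection{Discussion and open questions}

\begin{itemize}
\item Our algorithm is not an $\ell^1$ minimization. We do not know whether a standard convex program reaches the optimal rate with the angles \eqref{eq:Theta}.
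\item For uniformly distributed random angles and cartoon-like images, we only show that the exponent lies between $1$ and $3/2$.
\item The angles are fixed before the measurements are taken. The lower bound does not cover adaptive acquisition.
\item We treat parallel beams, and edges that do not meet. Fan beams and junctions remain open.
\item The results are asymptotic. We have not optimized the constants or the powers of the logarithms.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:setup} defines the images and the sets of angles. The general results are stated in Section~\ref{sec:main}, and those on cartoon-like images in Section~\ref{sec:cartoon}. The proofs are in Section~\ref{sec:proofs}, apart from a sampling result proved in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

\subsection{Notation}
We write $B(z,r)$ for an open ball and $\cB=B(0,1)$. The $C^q$ norm is the largest supremum norm of the derivatives of order at most $q$, viewed as multilinear maps. The Fourier transform is $\widehat u(\zeta)=\int u(z)e^{-iz\cdot\zeta}\dd z$, and we write $z=(x,y)$ and $\zeta=(\xi,\eta)$. For $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=e_{\theta+\pi/2}$, the projection of $u$ at the angle $\theta$ is
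\[
\cR_\theta u(s)=\int_\bR u(se_\theta+te_\theta^\perp)\dd t .
\]
The Fourier slice theorem states that $\widehat{\cR_\theta u}(\rho)=\widehat u(\rho e_\theta)$. Since $\cR_{\theta+\pi}u(s)=\cR_\theta u(-s)$, sets of angles are taken modulo $\pi$.

\subsection{Images, measurements and angles}

\subsubsection*{Images}
Fix an integer $q\ge1$ and a number $A\ge 1$. For the lower bounds we assume that $A$ exceeds an absolute constant.

\begin{definition}\label{def:class}
The class $\cE^q$ consists of the real functions $u$ that vanish outside $\cB$ and have the following property. For every $z\in\bR^2$ there are orthonormal coordinates $(x,y)$ in which
\begin{equation}\label{eq:rep}
u=u_0+u_1\one_{\{y<\gamma(x)\}}\qquad\text{a.e.\ in }B(z,1/A),
\end{equation}
where $\|u_0\|_{C^q(\bR^2)},\|u_1\|_{C^q(\bR^2)}\le A$ and $\gamma\colon\bR\to\bR$ has Lipschitz constant at most $1/2$.

The class $\cC\subset\cE^2$ of \emph{cartoon-like images} is defined by the further requirement that $\gamma\in C^2(\bR)$ and $|\gamma''|\le A$.
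\end{definition}

For suitable $A$, the class $\cC$ contains the usual cartoon-like images $u_0+u_1\one_D$, where $D$ has a uniformly $C^2$ boundary. Several disjoint or nested edges are allowed.

\subsubsection*{Measurements and optimal error}
Given a finite set of angles $\Theta$, we use the noise model of \cite{AFST}:
\begin{equation}\label{eq:data}
g_\theta=\cR_\theta u^\dagger+\varepsilon_\theta\in L^2(-1,1),\qquad \|\varepsilon_\theta\|_{L^2}\le\beta,\qquad\theta\in\Theta,
\end{equation}
where $0\le\beta\le1$. For a class $\cK$ of images, set
\[
\err(\cK,\Theta,\beta)=\inf_{\Psi}\ \sup_{u^\dagger\in\cK,\ \varepsilon}\|u^\dagger-\Psi(g)\|_{L^2},\qquad
\err_m(\cK,\beta)=\inf_{|\Theta|\le m}\err(\cK,\Theta,\beta),
\]
where $\Psi$ ranges over all maps from data to $L^2(\cB)$.

\subsubsection*{Graded angles}
Let $\vartheta(t)=\frac\pi6e^{1-1/t}$ for $0<t\le1$, and $\vartheta(0)=0$.

\begin{definition}
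A finite set of angles is \emph{$n$-graded} if, for each $l\in\{0,1,2\}$, each sign and each $i\in\{1,\dots,n\}$, it contains an angle $l\pi/3\pm\vartheta(t)$ with $(i-1)/n\le t\le i/n$.
\end{definition}

The set \eqref{eq:Theta} is $n$-graded. Variable-density sampling gives another example. Draw $m$ independent angles $l\pi/3\pm\vartheta(t)$, with $l$, the sign and $t\in[0,1]$ independent and uniform. By a union bound, these are $n$-graded with probability at least $1-p$ if $m\ge6n\log(6n/p)$.

\section{A general result on sample complexity}\label{sec:main}

In the statements below, $c,C,\kappa>0$ depend only on $q$ and $A$. Expressions such as $\beta^{1/2}\log^\kappa(2/\beta)$ are read as $0$ when $\beta=0$.

\subsection{Main result}

The upper bound is a stability estimate that is uniform over the class.

\begin{theorem}\label{thm:stab}
Let $\Theta$ be $n$-graded. If $u,v\in\cE^q$ and $\|\cR_\theta u-\cR_\theta v\|_{L^2}\le\beta$ for all $\theta\in\Theta$, then
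\[
\|u-v\|_{L^2}\le C\big(n^{-(q+1)/2}+\beta^{1/2}\log^\kappa(2/\beta)\big).
\]
\end{theorem}

No other choice of angles does better, even if the edges are smooth.

\begin{theorem}\label{thm:lower}
For every set $\Theta$ of $m$ angles there exist $u,v\in\cE^q$ such that
\[
\cR_\theta u=\cR_\theta v\quad\text{for all }\theta\in\Theta,\qquad \|u-v\|_{L^2}\ge c\,m^{-(q+1)/2}.
\]
Each of $u$ and $v$ has a single edge, which is a $C^\infty$ curve with bounds independent of $m$ and $\Theta$. For $q=2$ they belong to $\cC$.
\end{theorem}

\begin{corollary}\label{cor:rate}
For all $m\ge1$ and $0\le\beta\le1$,
\[
c\Big(m^{-\frac{q+1}2}+\frac{\beta^{1/2}}{\log^{1/4}(2/\beta)}\Big)\le \err_m(\cE^q,\beta)\le C\Big(m^{-\frac{q+1}2}+\beta^{1/2}\log^\kappa(2/\beta)\Big).
\]
The same bounds hold for $\cC$, with $q=2$.
\end{corollary}

\subsection{Reconstruction in polynomial time}

Theorem~\ref{thm:stab} applies to any element of $\cE^q$ that fits the data, but does not say how to find one. The next result is constructive.

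\begin{theorem}\label{thm:alg}
Let $\Theta$ be $n$-graded, with $n\ge2$. For every $u^\dagger\in\cE^q$ and all data \eqref{eq:data}, the algorithm of Section~\ref{sec:alg} returns $u^\sharp$ with
\[
\|u^\dagger-u^\sharp\|_{L^2}\le C\Big(\Big(\frac{\log^5n}{n}\Big)^{(q+1)/2}+\beta^{1/2}\log(2/\beta)\Big).
\]
The value of $u^\sharp$ at any point is computed with at most $C|\Theta|^C$ elementary operations and evaluations of the one-dimensional Fourier transforms $\widehat g_\theta$.
\end{theorem}

\begin{remark}
A translation or a rotation of size $t$ changes an image in $\cE^q$ by $O(t^{1/2})$ in $L^2$. Hence errors of size $n^{-2q-2}$ in the angles, and averaging over detector cells of that width, amount to noise of level $O(n^{-q-1})$. The rate in Theorem~\ref{thm:alg} therefore also holds for fully discrete measurements.
\end{remark}

\subsection{Higher dimensions}

In $\bR^d$, a projection consists of the integrals of the image over all lines parallel to a given direction. Define $\cE^q_d$ as in Definition~\ref{def:class}, where now $\gamma\colon\bR^{d-1}\to\bR$ has Lipschitz constant at most $L_d$. Here $L_d>0$ is sufficiently small and $A$ is sufficiently large, in terms of $d$.

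\begin{theorem}\label{thm:dim}
For every $d\ge3$, the optimal worst-case $L^2$ error on $\cE^q_d$ from $m$ noiseless projections is of exact order $m^{-(q+1)/2}$, with constants depending also on $d$.
\end{theorem}

\section{Cartoon-like images}\label{sec:cartoon}

By Corollary~\ref{cor:rate}, $\err_m(\cC,0)\asymp m^{-3/2}$. We now compare this rate with those of the usual sampling schemes.

\begin{theorem}\label{thm:equi}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that every angle is within distance $\Delta$ of $\Theta$. For every $u^\dagger\in\cC$ and all data \eqref{eq:data}, the algorithm of Section~\ref{sec:alg} returns $u^\sharp$ with
\[
\|u^\dagger-u^\sharp\|_{L^2}\le C\big(\Delta+\beta^{1/2}\log(2/\beta)\big).
\]
\item For $\Theta=\{j\pi/m:0\le j<m\}$,
\[
c\,m^{-1}\le\err(\cC,\Theta,0)\le Cm^{-1},\qquad \err(\cE^q,\Theta,0)\ge c\,m^{-1/2}.
\]
\end{enumerate}
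\end{theorem}

For $m\ge2$ independent uniform angles, as in \cite{AFST}, part (i) applies with $\Delta=C\log(m/p)/m$, with probability at least $1-p$.

We turn to statistical noise. Suppose that $|\Theta|=m$ and that we observe
\begin{equation}\label{eq:white}
g_\theta=\cR_\theta u^\dagger+\sigma\sqrt m\,W_\theta,\qquad\theta\in\Theta,
\end{equation}
where the $W_\theta$ are independent Gaussian white noises on $(-1,1)$. The factor $\sqrt m$ means that a fixed total dose is divided among the projections. Up to a constant, this dose is that of complete data with white noise of level $\sigma$.

\begin{theorem}\label{thm:white}
Let $\sigma>0$ be small and $\Theta=\Theta_n$, where $n=\lceil C\sigma^{-4/15}\log^5(1/\sigma)\rceil$. For the data \eqref{eq:white}, the algorithm of Section~\ref{sec:alg} satisfies
\[
\sup_{u^\dagger\in\cC}\bE\|u^\dagger-u^\sharp\|_{L^2}^2\le C'\sigma^{4/5}\log^4(1/\sigma),
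\]
where $C'$ depends only on $A$. Conversely, for any estimator the supremum is at least $cm^{-3}$ for every set of $m$ angles, and at least $cm^{-2}$ for $m$ equispaced angles.
\end{theorem}

Up to logarithmic factors, the rate $\sigma^{4/5}$ of \cite{CD} thus requires $\sigma^{-4/15}$ well-chosen angles, but at least $\sigma^{-2/5}$ equispaced ones.

\section{Proofs of the main results}\label{sec:proofs}

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $q$, $A$ and fixed auxiliary choices. The exponent $\kappa$ may change from line to line. We fix a function $\varphi$ on $\bR$ such that $\widehat\varphi$ is smooth, even, takes values in $[0,1]$, is supported in $[-1,1]$ and equals $1$ near $0$. Then $\int\varphi=1$, all other moments of $\varphi$ vanish, and $\varphi>0$ on $[-1,1]$. We set
\[
\varphi_\lambda=\lambda\varphi(\lambda\,\cdot),\qquad\psi_\lambda=\varphi_\lambda-\varphi_{\lambda/2}.
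\]

\subsection{Preliminary results}\label{sec:prelim}

\subsubsection*{Transversal directions}
For $l\in\{0,1,2\}$, the \emph{$l$-th coordinates} of a point $z$ are $x=z\cdot e_{l\pi/3}$ and $y=z\cdot e_{l\pi/3}^\perp$. Being $n$-graded is invariant under these changes of coordinates.

Given a representation \eqref{eq:rep} of $u$ near $z$, we call $l$ \emph{good} if the line spanned by $e^\perp_{l\pi/3}$ makes an angle of at least $\pi/6$ with the $x$-axis of the representation. At least two of the three indices are good. Since $\arctan(1/2)<\pi/6$, for good $l$ the edge is also a graph in the $l$-th coordinates, with Lipschitz constant at most $\cot(\pi/6-\arctan(1/2))<17$. So \eqref{eq:rep} holds in these coordinates with $\|u_i\|_{C^q}\le2A$, and with $|\gamma''|\lesssim1$ if $u\in\cC$.

\subsubsection*{Piecewise smooth functions of one variable}
For each $r\in\{1,2,3\}$, fix three nonnegative, nonzero functions $\chi$ of Gevrey class $2$: one supported in $(r,r+1)$, one supported in $(-r-1,-r)$, and one supported in $(-r-1,r+1)$ and equal to $1$ on $[-r,r]$. Let $\cT$ be the finite family of all the functions $t^i\chi(t)$ with $0\le i<q$. Then
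\begin{equation}\label{eq:gevrey}
|\widehat T(\eta)|\lesssim e^{-c|\eta|^{1/2}},\qquad T\in\cT .
\end{equation}
The next lemma is uniform in the positions of the break points, which may be arbitrarily close to each other.

\begin{lemma}\label{lem:1d}
Let $h\colon[-4,4]\to\bR$ have at most two break points. Suppose that on each of the resulting intervals it agrees with a function $h_i\in C^q[-4,4]$ such that $|h_i^{(q)}|\le\varepsilon_0$. Set $\nu=\varepsilon_0+\max_{T\in\cT}|\int hT|$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\int hV|\lesssim\nu\|V\|_{C^q}$ for every $V\in C^q(\bR)$ supported in $[-1,1]$;
\item $\int_{-1}^1h^2\lesssim\nu^2+\nu\max_i\|h_i\|_{C^q}$, and the last term can be omitted if there is at most one break point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\in\{1,2,3\}$ such that no break point satisfies $r<|t|<r+1$. Let $h_\pm$ be the functions $h_i$ that agree with $h$ on $\pm(r,r+1)$. Each is within $C\varepsilon_0$ of a polynomial of degree less than $q$. The first $q$ moments of this polynomial against the corresponding $\chi$ are $O(\nu)$. By equivalence of norms, $|h_\pm|\lesssim\nu$ on $[-4,4]$.

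If $[-r,r]$ contains fewer than two break points, then $|h|\lesssim\nu$ on $[-1,1]$ and we are done. Otherwise, let $I$ be the interval between them, and let $h_I$ be the function $h_i$ that agrees with $h$ on $I$. We have $|h|\lesssim\nu$ on $(-r-1,r+1)\setminus I$. Using the third function $\chi$, we obtain
\begin{equation}\label{eq:moments}
\Big|\int_Ih(t)\,t^i\dd t\Big|\lesssim\nu,\qquad0\le i<q.
\end{equation}
Let $V\in C^q[-4,4]$ be real, and let $S$ be its orthogonal projection in $L^2(I)$ onto the polynomials of degree less than $q$. By orthogonality, $V-S$ has at least $q$ distinct zeros in $I$. Thus $S$ is a Lagrange interpolant of $V$, and by Newton's formula its coefficients are $O(\|V\|_{C^q})$, whatever the length of $I$. Since $h_I$ is within $C\varepsilon_0$ of a polynomial of degree less than $q$, \eqref{eq:moments} gives
\[
\Big|\int_IhV\Big|\le\Big|\int_IhS\Big|+C\varepsilon_0\|V-S\|_{L^\infty(I)}\lesssim\nu\|V\|_{C^q}.
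\]
This proves (a). The choice $V=h_I$ proves (b).
\end{proof}

\subsection{From projections to rectangles of frequencies}

For $1\le b\le k$, let $\Pi(k,b)=[-k,k]\times[-b,b]$. We say that $\Theta$ \emph{resolves} $\Pi(k,b)$ if
\begin{equation}\label{eq:resolve}
\dist(\theta,\Theta)\le\frac1{32}\max\Big\{\frac{|\theta|}b,\frac1k\Big\},\qquad|\theta|\le\frac\pi2 .
\end{equation}
The following result, proved in Appendix~\ref{app}, explains the terminology.

\begin{proposition}\label{prop:sampling}
Suppose that $\Theta$ resolves $\Pi=\Pi(k,b)$, and let $N\ge1$ be an integer. There is a linear map $L\colon L^2(-1,1)^\Theta\to L^2(\Pi)$ such that, for all $u\in L^2(\cB)$ and all $\varepsilon\in L^2(-1,1)^\Theta$,
\begin{align}
\|L(\cR_\theta u)_{\theta\in\Theta}-\widehat u\|_{L^\infty(\Pi)}&\le C_N\,b^{-N}\|u\|_{L^1},\label{eq:L1}\\
\|L\varepsilon\|_{L^2(\Pi)}^2&\le C_N\,b\log(2k/b)\max_\theta\|\varepsilon_\theta\|^2_{L^2},\label{eq:L2}\\
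\|L\varepsilon\|_{L^2(\Pi)}^2&\le C_N\sum_\theta\|\varepsilon_\theta\|^2_{L^2}.\label{eq:L3}
\end{align}
\end{proposition}

\begin{lemma}\label{lem:graded}
There is an absolute constant $c_0>0$ such that every $n$-graded set resolves $\Pi(k,b)$ whenever $b\log^2(2k/b)\le c_0n$.
\end{lemma}

\begin{proof}
Let $\theta=\pm\vartheta(t)$. If $t\ge3/n$, then $\Theta$ contains $\pm\vartheta(t')$ for some $t'\in[t-2/n,t]$, and
\[
\vartheta(t)-\vartheta(t')\le\vartheta(t)\Big(\frac1{t'}-\frac1t\Big)\le\frac{6|\theta|}{nt^2}\le\frac{6|\theta|}n\log^2\frac{2\pi}{|\theta|}.
\]
If $t<3/n$, then $\dist(\theta,\Theta)\lesssim e^{-n/3}$. Moreover, every angle is within $C/n$ of $\Theta$, because $\vartheta$ is Lipschitz. Hence, for $|\theta|\le\pi/2$,
\[
\dist(\theta,\Theta)\lesssim\frac{|\theta|}n\log^2\frac{2\pi}{|\theta|}+e^{-n/3}
\lesssim\frac{\log^2(2k/b)}n\max\Big\{|\theta|,\frac bk\Big\}+e^{-n/3}.
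\]
The first term is at most $c_0\max\{|\theta|/b,1/k\}$. The hypothesis also gives $k\lesssim c_0ne^{\sqrt{c_0n}}$, so $e^{-n/3}\lesssim c_0/k$ for $c_0\le1$. Thus \eqref{eq:resolve} holds if $c_0$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

The theorem follows from a local estimate.

\begin{proposition}\label{prop:local}
Let $\Theta$ be $n$-graded. Let $h\in L^\infty(\cB)$ be real, with $\|\cR_\theta h\|_{L^2}\le\beta$ for all $\theta\in\Theta$. Suppose that, for some real $\chi\in C_c^\infty(B(0,2))$,
\[
\chi h=f\coloneqq f_0+f_1\one_{\{y<\gamma_1(x)\}}+f_2\one_{\{y<\gamma_2(x)\}}\quad\text{a.e.},
\]
where $f_i\in C_c^q(B(0,2))$ and the $\gamma_i$ are $\Lambda$-Lipschitz. Then, for $C/n\le\delta\le c$,
\[
\|f\|_{L^2}^2\lesssim\delta^{q+1}+(\beta+\delta^{-2}\beta^2)\log^\kappa(1/\delta).
\]
The constants depend only on $q$, $\Lambda$, and bounds for $\|h\|_{L^\infty}$, $\|f_i\|_{C^q}$ and finitely many derivatives of $\chi$.
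\end{proposition}

\begin{proof}
We work with $U(x,y)=f(\delta x,\delta y)$. Its two edges are again $\Lambda$-Lipschitz graphs. Its smooth pieces are bounded in $C^q$, and their derivatives of order $q$ are $O(\delta^q)$. Define
\[
\nu_0(x)=\sup_{y_0\in\bR}\max_{T\in\cT}\Big|\int U(x,y)T(y-y_0)\dd y\Big|,\qquad\nu=\delta^q+\nu_0 .
\]
The function $\nu_0$ is continuous and is supported in $J=[-2/\delta,2/\delta]$. Our aim is to bound its $L^2$ norm. Let $\cM$ be the Hardy--Littlewood maximal operator, so that $\nu\le\cM\nu$. For $V\colon\bR\to\bR$ write $[V]_p=\sum_{i\in\bZ}\|V\|_{C^p[i-1,i+1]}$. Lemma~\ref{lem:1d}(a) and a partition of unity give
\begin{equation}\label{eq:weak}
\Big|\int U(x,y)V(y)\dd y\Big|\lesssim\nu(x)\,[V]_q .
\end{equation}
Fix $x_0$, and let $a_1,a_2$ be the heights of the two edges of $U$ at $x_0$.

\smallskip
\emph{Step 1: test functions that vanish on the edges.}
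Suppose that $Z$ and its first $q$ derivatives vanish at $a_1$ and $a_2$, and set $w(x)=\int U(x,y)Z(y)\dd y$. We claim that
\begin{equation}\label{eq:gain}
|\psi_\lambda*w(x_0)|\lesssim\lambda^{-1/(q+3)}\,[Z]_{q+1}\,\cM\nu(x_0),\qquad\lambda\ge1 .
\end{equation}
Assume that $[Z]_{q+1}=1$, and let $\rho=\lambda^{-1/(q+3)}$. With a smooth cutoff at scale $\rho$, write $Z=Z_1+Z_2$, where $Z_1$ is supported within distance $2\rho$ of $\{a_1,a_2\}$ and $Z_2$ vanishes within distance $\rho$ of this set. Write $w=w_1+w_2$ accordingly. By Taylor's formula, $[Z_1]_q\lesssim\rho$, and so $[Z_2]_q\lesssim1$. By \eqref{eq:weak},
\[
|\psi_\lambda*w_1(x_0)|\lesssim\rho\,\cM\nu(x_0),\qquad|w_2|\lesssim\nu .
\]

Let $y_1$ be in the support of $Z_2$, and let $S$ be the square with center $(x_0,y_1)$ and half-side $r=\rho/(2\Lambda+2)$. The edges do not meet $S$. So, in $C^1(S)$, the function $U$ is within $C\delta^q$ of a polynomial $P$ of degree less than $q$. Fix a nonzero bump function $\omega\ge0$ supported in $(-1,1)$, and let $\omega_i(t)=t^i\omega(t)$. By \eqref{eq:weak}, for $0\le i,j<q$,
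\[
\frac1{r^2}\Big|\iint U(x,y)\,\omega_i\Big(\frac{x-x_0}r\Big)\omega_j\Big(\frac{y-y_1}r\Big)\dd y\dd x\Big|\lesssim r^{-q-1}\cM\nu(x_0).
\]
The same bound holds with $P$ in place of $U$, since $\delta^q\le\nu$. Equivalence of norms on polynomials then gives $|\nabla U|\lesssim r^{-q-2}\cM\nu(x_0)$ on $S$. It follows that
\[
|w_2(x)-w_2(x_0)|\lesssim\rho^{-q-2}\,|x-x_0|\,\big(\nu(x)+\cM\nu(x_0)\big)
\]
for $|x-x_0|\le r$. For $|x-x_0|>r$ the same inequality follows from $|w_2|\lesssim\nu$. Since $\int\psi_\lambda=0$, we obtain
\[
|\psi_\lambda*w_2(x_0)|\lesssim\lambda^{-1}\rho^{-q-2}\cM\nu(x_0)=\rho\,\cM\nu(x_0),
\]
which proves \eqref{eq:gain}.

\smallskip
\emph{Step 2: interpolation with small bandwidth.}
Let $0<\mu\le1$ and let $V$ be smooth. We claim that there is a function $W$ with spectrum in $[-\mu,\mu]$ such that $V-W$ and its first $q$ derivatives vanish at $a_1$ and $a_2$, and
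\begin{equation}\label{eq:interp}
[W]_{q+1}\lesssim\mu^{-2q-2}\|V\|_{C^{2q+1}} .
\end{equation}
Suppose first that $\mu=1$. If $|a_1-a_2|\le1$, take $W=\varphi(\cdot-a_1)H$, where $H$ is the Hermite interpolant of $V/\varphi(\cdot-a_1)$ with nodes $a_1,a_2$, each of multiplicity $q+1$. If $|a_1-a_2|>1$, take the sum of
\[
\varphi(y-a_1)\Big(1+\frac{y-a_1}{a_1-a_2}\Big)^{q+1}H_1(y)
\]
and the analogous function with the indices exchanged. Here $H_1$ is the Taylor polynomial of degree $q$, at $a_1$, of $V$ divided by the first two factors. In both cases $W$ is a sum of at most two translates of $\varphi$ times a polynomial. These polynomials have bounded degree and coefficients $O(\|V\|_{C^{2q+1}})$. For general $\mu$, apply this construction to $V(\cdot/\mu)$ at the points $\mu a_1,\mu a_2$, and dilate back. This gives \eqref{eq:interp}.

\smallskip
\emph{Step 3: decomposition in frequency.}
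Let $K\ge4$ be a power of $2$, to be chosen. The implicit constants in this step do not depend on $K$. Let $\lambda_*$ be the power of $2$ in $[\delta^{-q},2\delta^{-q})$; we may assume that $\lambda_*>K$. Set $\mu_K=K$, and $\mu_\lambda=\log^{-2}\lambda$ for dyadic $\lambda\in(K,\lambda_*]$. Define functions $U^\lambda$ by
\[
\widehat{U^K}=\widehat{\varphi_K}(\xi)\one_{\{|\eta|\le \mu_K\}}\widehat U,\qquad
\widehat{U^\lambda}=\widehat{\psi_\lambda}(\xi)\one_{\{|\eta|\le\mu_\lambda\}}\widehat U\quad(\lambda>K),
\]
and let $G(x)=\sum_{K\le\lambda\le\lambda_*}\|U^\lambda(x,\cdot)\|_{L^2(\bR)}$.

Fix $T\in\cT$ and $y_0$. Let $V=(T*\varphi_K)(\cdot-y_0)$ and $v(x)=\int U(x,y)V(y)\dd y$. Then $[V]_{2q+1}\lesssim1$ and $[T(\cdot-y_0)-V]_q\lesssim1/K$. By \eqref{eq:weak},
\[
\Big|\int U(x_0,y)T(y-y_0)\dd y\Big|\lesssim K^{-1}\nu(x_0)+|v(x_0)| .
\]
We decompose
\[
v=\varphi_K*v+\sum_{K<\lambda\le\lambda_*}\psi_\lambda*v+(v-\varphi_{\lambda_*}*v).
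\]
Since the edges are Lipschitz, $v$ has Lipschitz constant $O(1)$, so the last term is $O(\delta^q)$. Since $V$ has spectrum in $[-K,K]$, we have $|\varphi_K*v(x_0)|\lesssim\|U^K(x_0,\cdot)\|_{L^2}$. For each $\lambda>K$, write $V=W+Z$, where $W$ is given by Step~2 with $\mu=\mu_\lambda$. The contribution of $W$ to $\psi_\lambda*v(x_0)$ equals $\int U^\lambda(x_0,y)W(y)\dd y$, and Step~1 applies to $Z$. Thus
\[
|\psi_\lambda*v(x_0)|\lesssim\log^{4q+4}\lambda\,\Big(\|U^\lambda(x_0,\cdot)\|_{L^2}+\lambda^{-1/(q+3)}\cM\nu(x_0)\Big).
\]
We sum over $\lambda$ and take the supremum over $T$ and $y_0$. Since $\cM\nu\le\delta^q+\cM\nu_0$,
\[
\nu_0(x_0)\lesssim\delta^q+K^{-1/(q+4)}\cM\nu_0(x_0)+\log^\kappa(1/\delta)\,G(x_0).
\]
The operator $\cM$ is bounded on $L^2(\bR)$, and $\nu_0$ is a bounded function supported in $J$. We can therefore fix $K$, independently of $\delta$, so large that the middle term is absorbed in $L^2(J)$. This gives
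\begin{equation}\label{eq:absorbed}
\|\nu\|_{L^2(J)}\lesssim\delta^{q-1/2}+\log^\kappa(1/\delta)\sum_{K\le\lambda\le\lambda_*}\|\widehat U\|_{L^2(\Pi(\lambda,\mu_\lambda))},
\end{equation}
where we use the notation $\Pi$ also for rectangles of height less than $2$.

\smallskip
\emph{Step 4: use of the data.}
For each $\lambda$ in the sum, let $k=\lambda/\delta$ and $b=\mu_\lambda/\delta$. For small $\delta$ we have $\delta^{-1/2}\le b\le k\le\delta^{-q-2}$. The choice of $\mu_\lambda$ gives
\[
b\log^2(2k/b)\lesssim1/\delta .
\]
If $\delta\ge C/n$ with $C$ large, Lemma~\ref{lem:graded} shows that $\Theta$ resolves $\Pi(2k,2b)$. Now $\widehat f=(2\pi)^{-2}\widehat\chi*\widehat h$, and $\widehat\chi$ decays rapidly. By \eqref{eq:L1} and \eqref{eq:L2} with $N$ large,
\[
\|\widehat f\|_{L^2(\Pi(k,b))}\lesssim\|\widehat h\|_{L^2(\Pi(2k,2b))}+b^{-N}\lesssim\delta^{-1/2}\beta\log^{1/2}(1/\delta)+\delta^{q+1}.
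\]
By scaling, $\|\widehat U\|_{L^2(\Pi(\lambda,\mu_\lambda))}=\delta^{-1}\|\widehat f\|_{L^2(\Pi(k,b))}$. So \eqref{eq:absorbed} yields
\[
\|\nu\|_{L^2(J)}\lesssim\delta^{q-1/2}+\delta^{-3/2}\beta\log^\kappa(1/\delta).
\]

Finally, we apply Lemma~\ref{lem:1d}(b) to $U(x,y_0+\cdot)$ for integers $y_0$. Only $O(1/\delta)$ values of $y_0$ contribute, and only $O(1)$ of them involve break points. Hence $\int U(x,y)^2\dd y\lesssim\delta^{-1}\nu(x)^2+\nu(x)$, and
\[
\|f\|_{L^2}^2=\delta^2\|U\|_{L^2}^2\lesssim\delta\|\nu\|_{L^2(J)}^2+\delta^{3/2}\|\nu\|_{L^2(J)} .
\]
The claim follows because $2q\ge q+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\delta=\max\{C/n,\beta^{1/(q+1)}\}$. We may assume that $\delta$ is small, since $\cE^q$ is bounded in $L^2$. Cover $\cB$ by finitely many balls $B(z,1/(2A))$ with $z\in\cB$. For each $z$, some index $l$ is good for both $u$ and $v$. In the $l$-th coordinates, apply Proposition~\ref{prop:local} to $h=u-v$, with $\chi$ supported in $B(z,1/A)$ and equal to $1$ on $B(z,1/(2A))$. Since $\beta\le\delta^2$, we have $\delta^{-2}\beta^2\le\beta$. Summing over the balls concludes the proof.
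\end{proof}

\subsection{Lower bounds}

We first build a compactly supported filter that preserves all the measured projections and is smoothing in a cone of aperture about $1/m$.

\begin{lemma}\label{lem:filter}
Let $\Theta$ be a set of $m$ angles and let $\tau=2^{-q-4}$. After a rotation of the coordinates, there is an even function $E\colon\bR^2\to[0,1]$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E=1$ on the line $\bR e_\theta$, for every $\theta\in\Theta$;
\item $E(\zeta)\lesssim(1+|\zeta|/m)^{-q-3}$ in the cone $\Sigma=\{|\xi|\le\tau|\eta|/(2m)\}$;
\item for every $h\in L^2(B(0,1/4))$ there is $w\in L^2(\cB)$ with $\widehat w=E\widehat h$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(\zeta)$ be the multiple of $\prod_{\theta\in\Theta}(\zeta\cdot e_\theta^\perp)^2$ whose maximum on the unit circle is $1$. Rotate the coordinates so that $p(0,1)=1$. On the circle, $p$ is a trigonometric polynomial of degree $2m$. Bernstein's inequality gives $p(\zeta/|\zeta|)\ge1-\tau$ for nonzero $\zeta\in\Sigma$.

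Next, let
\[
s(t)=1-\Big(\frac{\sin t}t\Big)^2,\qquad H(t)=\sum_{i=m}^{2m}\binom{2m}is(t)^i(1-s(t))^{2m-i}.
\]
For real $t$, the number $H(t)$ is a binomial probability. So $0\le H\le1$, and Markov's inequality gives $1-H(t)\le2(1-s(t))\le2/t^2$. The function $H(t)/t^{2m}$ is even and entire, and is bounded by $C_me^{4m|\operatorname{Im}t|}$. For $j\ge1$ set
\[
M_j(\zeta)=\frac{p(\zeta)}{|\zeta|^{2m}}\,H\Big(\frac{|\zeta|}{2^{j+3}m}\Big),\qquad E=\prod_{j\ge1}(1-M_j).
\]
Since $0\le M_j\le1$, the product converges everywhere. Property (i) is clear.

If $\zeta\in\Sigma$ and $|\zeta|\ge2^{j+3}m\sqrt{2/\tau}$, then $1-M_j(\zeta)\le2\tau=2^{-q-3}$. There are at least $\log_2(|\zeta|/m)-C$ such indices $j$, which proves (ii).

Each $M_j$ extends to an entire function on $\mathbb C^2$. Since $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$, it is bounded by a polynomial times $\exp(2^{-j-1}|\operatorname{Im}\zeta|)$. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a distribution supported in the closed ball of radius $2^{-j-1}$. These radii sum to $1/2$. Hence the functions $\widehat h\prod_{j\le N}(1-M_j)$ are the Fourier transforms of functions $w_N\in L^2(\cB)$. By dominated convergence, $w_N$ converges in $L^2(\cB)$ to some $w$. It then converges in $L^1$ too, so $\widehat{w_N}\to\widehat w$ at every point. This proves (iii).
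\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the coordinates of Lemma~\ref{lem:filter}. Fix a smooth convex domain $D\subset B(0,1/4)\cap\{y<0\}$ whose boundary contains $[-1/8,1/8]\times\{0\}$. Fix a nonzero $\omega\in C_c^\infty(-1/8,1/8)$ with $0\le\omega\le1$. Let
\[
a=c_1m^{-q-1},\qquad h=\one_{\{0<y<a\omega(x)\}},
\]
where $c_1>0$ is small. Let $w$ be given by Lemma~\ref{lem:filter}(iii). It is real, because $E$ is real and even. Define
\[
u=\one_D,\qquad v=\one_D+h-w .
\]
By property (i) and the Fourier slice theorem, $\cR_\theta u=\cR_\theta v$ for all $\theta\in\Theta$. Moreover, $\one_D+h$ is almost everywhere the indicator of a smooth domain, with bounds independent of $m$. It remains to estimate $w$.

We have
\[
\widehat h(\xi,\eta)=a\int_0^1\!\!\int_\bR\omega(x)\,e^{-i(x\xi+ta\omega(x)\eta)}\dd x\dd t,
\]
so $|\widehat h|\le a$. Outside $\Sigma$ we have $|a\eta/\xi|\le2c_1/\tau$. For small $c_1$, the phase $x+t(a\eta/\xi)\omega(x)$ therefore has derivative in $[1/2,3/2]$ and bounded higher derivatives. Integration by parts gives $|\widehat h|\lesssim a(1+|\xi|)^{-q-3}$ outside $\Sigma$. Together with (ii), this yields, for $0\le i\le q$,
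\begin{align*}
\int|\zeta|^i|\widehat w(\zeta)|\dd\zeta&\lesssim\frac am\int_0^\infty\frac{\rho^{i+1}\dd\rho}{(1+\rho/m)^{q+3}}+a\int_\bR\frac{(m|\xi|)^{i+1}\dd\xi}{(1+|\xi|)^{q+3}}\lesssim am^{i+1}.
\end{align*}
If $c_1$ is small, then $\|w\|_{C^q}\le1/2$. Thus $u,v\in\cE^q$, and $u,v\in\cC$ if $q=2$. Finally, $v-u\ge1/2$ wherever $h=1$, so $\|u-v\|_{L^2}^2\gtrsim a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
For the upper bound we may assume that $m\ge3$. Take $\Theta_n$ with $n=\lfloor(m+3)/6\rfloor$. Let $\Psi(g)$ be any element of the class that is compatible with \eqref{eq:data}, and apply Theorem~\ref{thm:stab} with $2\beta$. The case $2\beta>1$ is trivial.

For the lower bound, two images that can produce the same data force an error of at least half their distance. Theorem~\ref{thm:lower} then gives the first term. For the second, let $u$ and $v$ be the indicators of the discs centered at $0$ with radii $1/2$ and $1/2+r$. The projections of a disc of radius $R$ equal $2(R^2-s^2)_+^{1/2}$, so
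\[
\|\cR_\theta(u-v)\|_{L^2}^2\lesssim r^2+\int_0^{1}\min\{r,r^2/t\}\dd t\lesssim r^2\log(1/r),
\]
while $\|u-v\|_{L^2}^2\gtrsim r$. Take $r=c\beta\log^{-1/2}(2/\beta)$.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

The algorithm has a small parameter $\delta$. Set
\[
b=\delta^{-1}\log^3(1/\delta),\qquad
k=\begin{cases}\delta^{-q-1}&\text{for the class }\cE^q,\\ \delta^{-3/2}&\text{for the class }\cC\text{, where }q=2.\end{cases}
\]
We assume that $\Theta$ resolves $\Pi=\Pi(k,b)$ in each of the three coordinate systems. For a function $w$ on $\bR^2$ and $T\in\cT$, write
\[
w_T(x,y_0)=\int w(x,y_0+\delta t)\,T(t)\dd t .
\]
Let $\mathcal N$ be the finite set of functions $P_0(t)+P_1(t)\one_{\{t<a\}}$ on $[-4,4]$, where $a\in\delta^q\bZ\cap[-4,4]$ and $P_0,P_1$ are polynomials of degree less than $q$ with coefficients in $\delta^q\bZ\cap[-2A,2A]$. The reconstruction is defined in three steps.

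\begin{enumerate}
\item For $l=0,1,2$, work in the $l$-th coordinates. Define $F$ by $\widehat F=\widehat\varphi(\xi/k)\,Lg$ on $\Pi$ and $\widehat F=0$ elsewhere. Here $L$ is given by Proposition~\ref{prop:sampling}, with $N$ large in terms of $q$.
\item For $x\in\bR$ and $y_0\in\delta\bZ$, let $M$ be the first element of $\mathcal N$, in a fixed order, that minimizes
\[
\max_{T\in\cT}\Big|\int MT-F_T(x,y_0)\Big| .
\]
Set $u^{(l)}(x,y_0+\delta t)=M(t)$ for $-1/2\le t<1/2$.
\item Let $u^\sharp$ be the pointwise median of $u^{(0)},u^{(1)},u^{(2)}$ on $\cB$, and zero elsewhere.
\end{enumerate}

\begin{proposition}\label{prop:alg}
Let $u^\dagger$ belong to $\cE^q$ or to $\cC$, and let $k$ be chosen accordingly. If $\delta$ is small and $\beta\le\delta^2$, then
\[
\|u^\dagger-u^\sharp\|_{L^2}^2\lesssim\delta^{q+1}+\beta\log^2(1/\delta).
\]
\end{proposition}

\begin{proof}
Cover $\cB$ by finitely many balls $B'=B(z,1/(2A))$. For each ball two indices are good, and the error of the median is at most the larger of the two corresponding errors. So it suffices to estimate $u^\dagger-u^{(l)}$ on $B'$ for a good $l$. We work in the $l$-th coordinates, and consider only the points $(x,y_0)$ whose segment in step (2) meets $B'$. Let $u^\flat=u_0+u_1\one_{\{y<\gamma(x)\}}$ be the representation of $u^\dagger$ on $B(z,1/A)$, viewed as a function on $\bR^2$.

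\smallskip
\emph{Step 1: accuracy of the numbers $F_T$.}
Write $F=\varphi_k*u^\dagger+F^1+F^2$, where the convolution is in $x$ and $\widehat{F^2}=\one_\Pi\,\widehat\varphi(\xi/k)L\varepsilon$. By \eqref{eq:L1} and \eqref{eq:gevrey},
\[
|F^1_T|\lesssim kb^{1-N}+k\int_{|\eta|>b}e^{-c(\delta|\eta|)^{1/2}}\dd\eta\lesssim\delta^q .
\]
Since $\varphi$ decays rapidly, $|\varphi_k*(u^\dagger_T-u^\flat_T)|\lesssim\delta^q$ at the points under consideration. We claim that also
\begin{equation}\label{eq:bias}
|\varphi_k*u^\flat_T-u^\flat_T|\lesssim\delta^q .
\end{equation}
For the class $\cE^q$, the function $u^\flat_T$ has Lipschitz constant $O(1/\delta)$ in $x$. The left-hand side is then $O(1/(k\delta))=O(\delta^q)$.

For the class $\cC$, fix $x_0$, and write $s=x-x_0$ and $\gamma'=\gamma'(x_0)$. In the formula for $u^\flat$, replace the edge by its tangent at $x_0$, and replace $u_i(x,y)$ by
\[
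u_i(x_0,y-\gamma's)+s\,(\partial_xu_i+\gamma'\partial_yu_i)(x_0,y-\gamma's).
\]
The result has the form $w(x,y)=w_0(y-\gamma's)+sw_1(y-\gamma's)$, with $w_0$ and $w_1$ bounded. By Taylor's formula, $|w_T-u^\flat_T|\lesssim s^2/\delta$. Also
\[
w_T(x,y_0)=\frac1\delta\int(w_0+sw_1)(y)\,T\Big(\frac{y+\gamma's-y_0}\delta\Big)\dd y,
\]
so $|\partial_x^4w_T|\lesssim\delta^{-4}(1+|s|)$. Because of the vanishing moments of $\varphi$, the left-hand side of \eqref{eq:bias} at $x_0$ is $O(k^{-2}\delta^{-1}+(k\delta)^{-4})=O(\delta^2)$. This proves \eqref{eq:bias}.

We have shown that
\begin{equation}\label{eq:FT}
|F_T-u^\flat_T|\lesssim\delta^q+\mathsf e,\qquad\text{where }\mathsf e(x,y_0)=\max_{T\in\cT}|F^2_T(x,y_0)| .
\end{equation}

\smallskip
\emph{Step 2: the local fits.}
Some element of $\mathcal N$ is within $C\delta^q$ of $t\mapsto u^\flat(x,y_0+\delta t)$ in $L^1(-4,4)$. Let $h(t)=u^\flat(x,y_0+\delta t)-M(t)$. By \eqref{eq:FT} and the minimality of $M$, Lemma~\ref{lem:1d} applies to $h$ with $\nu\lesssim\delta^q+\mathsf e$. The pieces of $h$ are bounded in $C^q$. There is at most one break point unless $|y_0-\gamma(x)|\le4\delta$. Summing the bounds of Lemma~\ref{lem:1d}(b), we obtain
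\begin{equation}\label{eq:total}
\|u^\dagger-u^{(l)}\|_{L^2(B')}^2\lesssim\delta^{q+1}+\int\Big(\delta\sum_{y_0}\mathsf e^2+\delta\sum_{|y_0-\gamma(x)|\le4\delta}\mathsf e\Big)\dd x .
\end{equation}

By the Cauchy--Schwarz inequality, $\delta\,\mathsf e(x,y_0)^2\lesssim\int_{|y-y_0|<4\delta}|F^2(x,y)|^2\dd y$. So the integral in \eqref{eq:total} is $O(\|F^2\|_{L^2}^2+\delta^{1/2}\|F^2\|_{L^2})$. By \eqref{eq:L2}, $\|F^2\|_{L^2}^2\lesssim\delta^{-1}\beta^2\log^4(1/\delta)$. The claim follows, since $\beta\le\delta^2$.
\end{proof}

In the applications below, if the chosen $\delta$ is not small we return $u^\sharp=0$, and the required bound is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\delta=\max\{Cn^{-1}\log^5n,\ \beta^{1/(q+1)}\}$ with $C$ large. Since $b\log^2(2k/b)\lesssim\delta^{-1}\log^5(1/\delta)$, Lemma~\ref{lem:graded} shows that $\Theta$ resolves $\Pi$ in the three coordinate systems. Proposition~\ref{prop:alg} gives the error bound.

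As for the cost, note that $1/\delta\lesssim|\Theta|$. The map $L$ is found by solving polynomially many linear programs of polynomial size, to polynomial accuracy (Appendix~\ref{app}). One value of $u^\sharp$ requires $3|\cT|$ numbers $F_T(x,y_0)$. Each is an integral of the Lipschitz functions $\widehat g_\theta$ against explicit, piecewise smooth kernels. Riemann sums of polynomial size compute it with error $O(\delta^q)$, which preserves \eqref{eq:FT}. Finally, $|\mathcal N|\lesssim\delta^{-q(2q+1)}$.
\end{proof}

\subsection{Cartoon-like images}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
For (i), let $\delta=\max\{(32\Delta)^{2/3},\beta^{1/3}\}$. Then $\Delta\le1/(32k)$, so \eqref{eq:resolve} holds in all coordinates, and Proposition~\ref{prop:alg} applies. This also gives the upper bound in (ii).

For the lower bounds, define in polar coordinates
\[
D_\pm=\{re_\phi:\ 0\le r<\tfrac12\pm a\sin(m\phi)\}.
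\]
For $\theta\in\Theta$, the reflection $\phi\mapsto2\theta-\phi$ exchanges $D_+$ and $D_-$. It also maps each line orthogonal to $e_\theta$ to itself. Hence $\one_{D_+}$ and $\one_{D_-}$ have the same projections, while their squared distance is of order $a$. They belong to $\cC$ for $a=cm^{-2}$, and to $\cE^q$ for $a=cm^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:white}]
Let $\delta=\sigma^{4/15}$, so that $k=\sigma^{-2/5}$ and $\sigma^2k=\delta^6$. By Lemma~\ref{lem:graded}, $\Theta_n$ resolves $\Pi$. The formula for $L$ in Appendix~\ref{app} also applies to white noise on $(-1,1)$, and the derivation of \eqref{eq:total} did not use any bound on the noise. By \eqref{eq:L3} and the Cauchy--Schwarz inequality, the linear functional $\varepsilon\mapsto F^2_T(x,y_0)$ has norm $O(\sqrt{kb})$ on the Hilbert space $L^2(-1,1)^\Theta$. Therefore
\[
\bE\,\mathsf e(x,y_0)^2\lesssim\sigma^2m\,kb\lesssim\delta^4\log^8(1/\delta).
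\]
Taking expectations in \eqref{eq:total} gives $\bE\|u^\dagger-u^\sharp\|_{L^2}^2\lesssim\delta^3\log^4(1/\delta)$, as claimed.

For the converse, two images with equal projections give data with the same law. The mean squared error for one of them is then at least a quarter of their squared distance. We conclude with the pairs constructed for Theorems~\ref{thm:lower} and~\ref{thm:equi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}

Fix unit vectors $v_1,\dots,v_{2d-1}$, any $d$ of which are linearly independent. By compactness there is $c_d>0$ such that, for every unit vector $e$, at most $d-1$ indices satisfy $|e\cdot v_l|<c_d$. Let $L_d=c_d/2$. An $L_d$-Lipschitz graph in the direction $e$ is then a uniformly Lipschitz graph in each direction $v_l$ with $|e\cdot v_l|\ge c_d$. Thus, near any point, the edges of two given images are both graphs in some direction $v_l$.

For each $l$, choose a two-dimensional plane with $y$-axis $v_l$, and measure in the $6n-3$ directions of this plane given by $\Theta_n$. Suppose that two images have the same data. Their difference has vanishing projections, at the angles $\Theta_n$, on almost every parallel plane. Localize with a cutoff as in the proof of Theorem~\ref{thm:stab}, and choose $l$ as above. Apply Proposition~\ref{prop:local} on each parallel plane, with $\beta=0$ and $\delta=C/n$, and integrate over the planes. The squared distance between the images is $O(n^{-q-1})$, and fewer than $12dn$ directions were used.

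For the lower bound, the projection in a direction $v$ determines, and is determined by, the Fourier transform on $v^\perp$. We repeat the proofs of Lemma~\ref{lem:filter} and Theorem~\ref{thm:lower} with $x,\xi\in\bR^{d-1}$. We take $\tau=2^{-q-d-2}$, and let $p$ be the normalized product of the factors $(\zeta\cdot v)^2$ over the $m$ directions. Bernstein's inequality is applied on great circles. Both decay exponents $q+3$ become $q+d+1$, and the cone $\Sigma$ has solid angle $O(m^{1-d})$. Hence, for $0\le i\le q$,
\[
\int|\zeta|^i|\widehat w|\lesssim\frac a{m^{d-1}}\int_0^\infty\frac{\rho^{i+d-1}\dd\rho}{(1+\rho/m)^{q+d+1}}+a\int_{\bR^{d-1}}\frac{(m|\xi|)^{i+1}\dd\xi}{(1+|\xi|)^{q+d+1}}\lesssim am^{i+1},
\]
and the rest of the argument is unchanged.\qed

\begin{thebibliography}{99}

\bibitem{AFG} G.~S. Alberti, A.~Felisi and I.~G\"uleken, On the sample complexity of Fourier compressed sensing: wavelets versus shearlets, arXiv:2607.20020.

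\bibitem{AFST} G.~S. Alberti, A.~Felisi, M.~Santacesaria and S.~I. Trapasso, Compressed sensing for inverse problems and the sample complexity of the sparse Radon transform, \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1617; arXiv:2302.03577.

\bibitem{AFST2} G.~S. Alberti, A.~Felisi, M.~Santacesaria and S.~I. Trapasso, Compressed sensing for inverse problems II: applications to deconvolution, source recovery, and MRI, arXiv:2501.01929.

\bibitem{Bat} D.~Batenkov, Complete algebraic reconstruction of piecewise-smooth functions from Fourier data, \emph{Math. Comp.} 84 (2015); arXiv:1211.0680.

\bibitem{CD} E.~J. Cand\`es and D.~L. Donoho, Recovering edges in ill-posed inverse problems: optimality of curvelet frames, \emph{Ann. Statist.} 30 (2002), 784--842.

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg and T.~Tao, Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information, \emph{IEEE Trans. Inform. Theory} 52 (2006), 489--509.

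\bibitem{CDMS} A.~Cohen, M.~Dolbeault, O.~Mula and A.~Somacal, Nonlinear approximation spaces for inverse problems, arXiv:2209.09314.

\bibitem{DG} J.~T. Dobbins III and D.~J. Godfrey, Digital x-ray tomosynthesis: current state of the art and clinical potential, \emph{Phys. Med. Biol.} 48 (2003), R65--R106.

\bibitem{Eck} K.~S. Eckhoff, Accurate reconstructions of functions of finite regularity from truncated Fourier series expansions, \emph{Math. Comp.} 64 (1995), 671--690.

\bibitem{GM} R.~J. Gardner and P.~McMullen, On Hammer's X-ray problem, \emph{J. London Math. Soc.} (2) 21 (1980), 171--175.

\bibitem{JS} J.~S. J{\o}rgensen and E.~Y. Sidky, How little data is enough? Phase-diagram analysis of sparsity-regularized X-ray CT, arXiv:1412.6833.

\bibitem{Kat} A.~Katsevich, Analysis of reconstruction of functions with rough edges from discrete Radon data in $\bR^2$, arXiv:2312.08259.

\bibitem{LYB} M.~Levinov, Y.~Yomdin and D.~Batenkov, Algebraic reconstruction of piecewise-smooth functions of two variables from Fourier data, arXiv:2503.02254.

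\bibitem{Lin} J.~Lin, A.~Ziabari, S.~V. Venkatakrishnan, O.~Rahman, G.~T. Buzzard and C.~A. Bouman, Tomographic sparse view selection using the view covariance loss, arXiv:2611.09754.

\bibitem{Log} B.~F. Logan, The uncertainty principle in reconstructing functions from projections, \emph{Duke Math. J.} 42 (1975), 661--706.

\bibitem{LS} B.~F. Logan and L.~A. Shepp, Optimal reconstruction of a function from its projections, \emph{Duke Math. J.} 42 (1975), 645--659.

\bibitem{MNW} H.~N. Mhaskar, F.~J. Narcowich and J.~D. Ward, Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature, \emph{Math. Comp.} 70 (2001), 1113--1130.

\bibitem{Nat} F.~Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, Philadelphia, 2001.

\bibitem{Osk} K.~I. Oskolkov, Linear and nonlinear methods of relief approximation, \emph{Contemp. Math. Fundam. Directions} 25 (2007), 126--148.

\bibitem{RBHR} A.~Rastogi, T.~A. Bubba, T.~Helin and L.~Ratti, Statistical inverse learning and $\ell^1$-regularization, arXiv:2607.07468.

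\bibitem{Ste} P.~Stefanov, The Radon transform with finitely many angles, arXiv:2208.05936.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:sampling}}\label{app}

Implicit constants in this appendix depend only on $N$. We regard $\Theta$ as a $\pi$-periodic subset of $\bR/2\pi\bZ$, and extend the data by $g_{\theta+\pi}(s)=g_\theta(-s)$. Write the points of $\Pi$ as $\rho e_\alpha$, with $\rho\in\bR$ and $|\alpha|\le\pi/2$. Split $\Pi$ into
\[
\Pi_0=\Pi\cap\{|\rho|\le2b\},\qquad\Pi_j=\Pi\cap\{2^jb<|\rho|\le2^{j+1}b\}\quad(j\ge1).
\]
If $\Pi_j$ is nonempty, then $2^jb\le2k$, so there are $O(\log(2k/b))$ such sets. Fix one of them and let $Q=2^{j+2}b$. On $\Pi_j$ we have $|\rho|\le Q/2$ and $|\alpha|\le2^{-j}\pi/2$.

\subsection{An interpolation formula}
Fix $\alpha$ in this range. Every $\theta$ in the arc $I=\{|\theta-\alpha|<b/Q\}$ satisfies $|\theta|\le2^{1-j}$. By \eqref{eq:resolve}, it is within $2^{-j-4}/b=1/(4Q)$ of $\Theta$. Add to $\Theta$ a set of $O(Q)$ points outside $I$, to obtain a set $X$ such that every point of the circle is within $1/(4Q)$ of $X$.

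If $P$ is a real trigonometric polynomial of degree at most $2Q$, Bernstein's inequality $\|P'\|_\infty\le2Q\|P\|_\infty$ gives $\|P\|_\infty\le2\max_X|P|$. By the Hahn--Banach theorem there are real weights $w_\theta$ such that, for all these $P$,
\begin{equation}\label{eq:quad}
P(\alpha)=\sum_{\theta\in X}w_\theta P(\theta),\qquad\sum_{\theta\in X}|w_\theta|\le2 .
\end{equation}
Finding the weights is a linear program.

To remove the added points, let $D=\lceil Q/N\rceil$ and
\[
K(\theta)=\Big(\frac{\sin(D(\theta-\alpha)/2)}{D\sin((\theta-\alpha)/2)}\Big)^{2N}.
\]
This trigonometric polynomial has degree at most $Q$. It satisfies $0\le K\le K(\alpha)=1$ and $K(\theta)\lesssim(1+Q|\theta-\alpha|)^{-2N}$, where distances are taken on the circle. In particular, $K\lesssim b^{-2N}$ outside $I$. For $\theta\in\Theta$ set $c_\theta(\alpha)=w_\theta K(\theta)$. Then
\begin{equation}\label{eq:coef}
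\sum_{\theta\in\Theta}|c_\theta(\alpha)|\le2,\qquad|c_\theta(\alpha)|\lesssim(1+Q|\theta-\alpha|)^{-2}.
\end{equation}

Let $z\in\bR^2$ with $|z|\le Q/2$. Shifting the contour of integration by $\pm i$ shows that the $\ell$-th Fourier coefficient of $\theta\mapsto e^{-iz\cdot e_\theta}$ is at most $e^{|z|\sinh1-|\ell|}\le e^{0.6Q-|\ell|}$ in modulus. So this function is within $Ce^{-0.4Q}$ of a trigonometric polynomial of degree at most $Q$. Applying \eqref{eq:quad} to the real and imaginary parts of the product of that polynomial with $K$, we get
\begin{equation}\label{eq:wave}
\Big|e^{-iz\cdot e_\alpha}-\sum_{\theta\in\Theta}c_\theta(\alpha)e^{-iz\cdot e_\theta}\Big|\lesssim b^{-2N}+e^{-0.4Q}\lesssim b^{-N}.
\end{equation}
We carry out this construction only for $\alpha$ in a grid of step $(Qb^N)^{-1}$. For other $\alpha$ we use the coefficients of the nearest grid point. The bounds \eqref{eq:coef} and the final bound in \eqref{eq:wave} remain valid.

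\subsection{The operator \texorpdfstring{$L$}{L}}
On $\Pi_j$ define
\[
Lg(\rho e_\alpha)=\sum_{\theta\in\Theta}c_\theta(\alpha)\,\widehat g_\theta(\rho).
\]
Apply \eqref{eq:wave} with $z=\rho z'$, $z'\in\cB$, and integrate against $u(z')$. By the Fourier slice theorem, this gives \eqref{eq:L1}.

By Plancherel's theorem and the first bound in \eqref{eq:coef},
\[
\int_{\Pi_j}|L\varepsilon|^2\le Q\int_{|\alpha|\le2^{-j}\pi/2}\Big\|\sum_\theta c_\theta(\alpha)\widehat\varepsilon_\theta\Big\|_{L^2(\bR)}^2\dd\alpha\lesssim b\max_\theta\|\varepsilon_\theta\|_{L^2}^2 .
\]
Summing over $j$ proves \eqref{eq:L2}.

Finally, \eqref{eq:coef} gives $|L\varepsilon(\rho e_\alpha)|^2\le2\sum_\theta|c_\theta(\alpha)|\,|\widehat\varepsilon_\theta(\rho)|^2$ and $\int|c_\theta(\alpha)|\dd\alpha\lesssim1/Q$. Hence
\[
\int_{\Pi_j}|L\varepsilon|^2\lesssim\sum_\theta\int|\widehat\varepsilon_\theta(\rho)|^2\dd\rho,
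\]
where the last integral is over the range of $\rho$ that defines $\Pi_j$. These ranges are disjoint, so summing over $j$ proves \eqref{eq:L3}.\qed

\end{document}
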